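\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\e{\varepsilon}
\def\I{{\rm i}}
\def\id{{\rm id}}
\def\CR{{\rm CR}}
\def\dist{{\rm dist}}
\def\Rep{{\rm Rep}}
\def\Int{\operatorname{int}}

\title{Globally shadowable flows with an attached hyperbolic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a $C^\infty$ flow on $S^4$ that has the standard shadowing property on the whole sphere, although a hyperbolic singularity is attached to its chain recurrent set. More generally, a closed $n$-manifold carries such a flow with a singularity of index $k$ if and only if $2\le k\le n-2$. This strengthens a theorem of Murakami, in which only the pseudotrajectories lying in the chain recurrent set are shadowed.
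\end{abstract}

\maketitle

\section{Introduction}

A flow has the shadowing property if its approximate trajectories stay close to true ones. Structurally stable flows have this property \cite{P}, and its Lipschitz version characterizes them \cite{PPT}.

Singularities accumulated by recurrent orbits often destroy shadowing. This was shown by Komuro for geometric Lorenz attractors \cite{K2}, and by Wen and Wen for singular hyperbolic sets \cite{WW}. Arbieto, L\'opez, Rego and S\'anchez \cite{ALRS} proved that a chain recurrent set is not shadowable if it has an attached hyperbolic singularity whose stable or unstable manifold is one-dimensional. They conjectured that the dimension assumption is unnecessary.

Murakami \cite{Mu} disproved the conjecture with a $C^\infty$ flow on $S^4$ that has the standard shadowing property on its chain recurrent set; see \cite{JOR} for a recent account of the subject. His theorem concerns only pseudotrajectories inside that set, which is contained in a singular hypersurface together with one isolated point. It leaves open whether an attached hyperbolic singularity is compatible with shadowing of \emph{all} pseudotrajectories. We show that it is, on every closed manifold and for every index outside the range of the known obstruction.

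Let $\phi$ be the flow of a vector field $X$ on a closed Riemannian manifold $M$. A map $\xi:\R\to M$ is a \emph{$d$-pseudotrajectory} if $\dist(\xi(t+s),\phi(s,\xi(t)))<d$ whenever $t\in\R$ and $0\le s\le1$. Write $\Rep$ for the increasing homeomorphisms of $\R$, and $\Rep(\e)$ for those whose difference quotients all lie in $(1-\e,1+\e)$. The flow has the \emph{standard shadowing property} on an invariant set $\Lambda$ if, given $\e>0$, there is $d>0$ such that each $d$-pseudotrajectory $\xi$ in $\Lambda$ satisfies
\begin{equation}\label{eq.shadow}
\dist\bigl(\xi(t),\phi(\lambda(t),p)\bigr)<\e
\end{equation}
for all $t$, with some $p\in\Lambda$ and $\lambda\in\Rep(\e)$. Allowing any $\lambda\in\Rep$ gives the \emph{oriented shadowing property}. We write $\CR(\phi)$ and $\Omega(\phi)$ for the chain recurrent and nonwandering sets. A singularity is \emph{attached} to $\Lambda$ if it is a limit of nonsingular points of $\Lambda$. The \emph{index} of a hyperbolic singularity is the dimension of its stable manifold.

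\begin{thm}\label{thm.main}
Let $M$ be a closed $n$-manifold and let $k$ be an integer. The following are equivalent.
\begin{enumerate}
\item[(a)] $2\le k\le n-2$.
\item[(b)] There is a $C^\infty$ flow $\phi$ on $M$ with the standard shadowing property on all of $M$, such that a hyperbolic singularity of index $k$ is attached to $\CR(\phi)$.
\item[(c)] There is a $C^1$ vector field on $M$ whose flow $\phi$ has the oriented shadowing property on $M$, such that a hyperbolic singularity of index $k$ is attached to $\CR(\phi)$.
\end{enumerate}
The flow in {\rm(b)} can be chosen so that it also has the standard shadowing property on $\CR(\phi)$, and $\CR(\phi)=\Omega(\phi)$.
\end{thm}

\begin{rk}
The case $M=S^4$, $k=2$ contains \cite[Theorem 1.1]{Mu}. The new implication is (a)$\Rightarrow$(b); the proof of (c)$\Rightarrow$(a) is the argument of \cite{ALRS}. Our flows have attractors and are not real-analytic. We make no claim about analytic flows or about flows with $\CR(\phi)=M$.
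\end{rk}

A \emph{$d$-curve} is a continuous, piecewise $C^1$ curve $c$ on a compact interval with $\|\dot c-X(c)\|\le d$. We say that \emph{finite shadowing} holds on a compact set $Z$ if, given $\e>0$, there is $d>0$ such that every $d$-curve in $Z$ satisfies \eqref{eq.shadow} on its interval, for some $p$ and some $\lambda\in\Rep(\e)$. This depends only on the vector field near $Z$. We deduce Theorem \ref{thm.main} from the following model.

\begin{thm}\label{thm.model}
There is a $C^\infty$ vector field $X$ on a neighborhood of $N=S^1\times D^3$, pointing strictly inward on $\partial N$, with these properties.
\begin{enumerate}
\item[\bf(P1)] $N$ contains a hyperbolic singularity $\sigma$ of index $2$ with a homoclinic orbit.
\item[\bf(P2)] The basin of some hyperbolic attracting closed orbit contains a simple closed curve in $\partial N$ that meets a sphere $\{t\}\times S^2$ exactly once, transversally.
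\item[\bf(P3)] Finite shadowing holds on $N$.
\end{enumerate}
\end{thm}

As in \cite{Mu}, the singularity is a resonant focus-focus point with a local first integral $h$, and the level $h=0$ is invariant. The dynamics on that level is of the kind found by Devaney \cite{D}. In \cite{Mu} this level is attracting. A pseudotrajectory may then approach it from outside and converge to $\sigma$, which no orbit can do. We instead surround the level by infinitely many alternately attracting and repelling levels, so that a pseudotrajectory which comes close to it must always be close to it.

Nested barriers were used by Koropecki and Pujals \cite{KP} to obtain shadowing near an aperiodic class of a surface diffeomorphism. Here the dynamics on the levels bifurcates between consecutive barriers, and we have to remove the resulting tangencies. We describe them by bounded covector orbits, following Ma\~n\'e \cite{Ma}, and remove them by a dimension count of the kind used for thin horseshoes \cite{PT}.

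\section{Preliminaries}\label{sec.pre}

This section derives Theorem \ref{thm.main} from Theorem \ref{thm.model}. By an \emph{attractor} we mean a hyperbolic attracting singularity or closed orbit. A \emph{repeller} is an attractor of $-X$, and a \emph{source} is a repelling hyperbolic singularity. We use Pilyugin's theorem \cite{P} that a structurally stable flow on a closed manifold has the standard shadowing property. In particular, finite shadowing holds for Morse--Smale flows.

An \emph{approximating sequence} is a sequence of $d_\nu$-curves $c_\nu:[0,\ell_\nu]\to Z$ with $d_\nu\to0$. It is \emph{traced} if $c_\nu$ satisfies \eqref{eq.shadow} with $\e=\e_\nu$ and $\lambda\in\Rep(\e_\nu)$, where $\e_\nu\to0$. Finite shadowing on $Z$ means precisely that every approximating sequence in $Z$ has a traced subsequence. We pass to subsequences freely and often omit $\nu$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\nu\to\infty$, uniformly in all other variables.

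\begin{lem}\label{lem.extend}
Suppose that certain orbits trace $c_\nu|_{[0,s_\nu]}$. They trace all of $c_\nu$ if $\ell_\nu-s_\nu$ is bounded, or if $c_\nu(s_\nu)$ converges to a point in the basin of an attractor. The same holds with time reversed.
\end{lem}

\begin{proof}
The first case is Gronwall's inequality. In the second, take an arbitrarily small neighborhood $V$ of the attractor with $X$ strictly inward on $\partial V$. For large $\nu$, the curve and the orbit enter $V$ after a bounded further time and remain there. This suffices for a singularity.

For a closed orbit, extend its time parameter to a smooth circle-valued function on $V$. This function increases at a rate close to $1$ along both the curve and the orbit. Reparametrize the orbit so that the increments agree.
\end{proof}

\begin{lem}\label{lem.glue}
Let $M=Z\cup Z'$, where $Z,Z'$ are compact regions meeting in their common boundary $S$, and let $X$ point strictly into $Z$ along $S$. Suppose that finite shadowing holds on $Z$ and on $Z'$, and that each point of $S$ lies in the basin of an attractor or of a repeller. Then finite shadowing holds on $M$.
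\end{lem}

\begin{proof}
For small $d$, a $d$-curve meets $S$ at most once. We may assume that every $c_\nu$ meets $S$, and that the meeting points converge to $q$. If $q$ is in the basin of an attractor, trace the parts in $Z'$ and apply Lemma \ref{lem.extend}. Otherwise trace the parts in $Z$ and apply that lemma backward.
\end{proof}

The next lemma is of a standard kind; compare \cite{K1}.

\begin{lem}\label{lem.finite}
If finite shadowing holds on $M$, then $\phi$ has the standard shadowing property on $M$ and on $\CR(\phi)$, and $\CR(\phi)=\Omega(\phi)$.
\end{lem}

\begin{proof}
Let $\xi$ be a $d$-pseudotrajectory. On each interval $[i,i+1]$, interpolate between the orbits through $\xi(i)$ and $\xi(i+1)$. This gives a curve $O(d)$-close to $\xi$ whose restrictions to $[-m,m]$ are $O(d)$-curves. Shadow them with $\lambda(0)=0$, and let $m\to\infty$ using the Arzel\`a--Ascoli theorem. This proves shadowing on $M$.

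Now let $\xi$ lie in $\CR(\phi)$. From $\xi(i+1)$ we may jump to $\phi(1,\xi(i))$ and then return to $\xi(i)$ along an arbitrarily accurate pseudotrajectory of length at least $1$. Hence $\xi|_{[-m,m]}$ extends to a periodic $O(d)$-pseudotrajectory, of period $T$ say. Let $(p,\lambda)$ shadow it. A limit of the pairs
\[
\bigl(\phi(\lambda(jT),p),\ \lambda(jT+\cdot)-\lambda(jT)\bigr),\qquad j\to\infty,
\]
also shadows it, with at most twice the error, and the limit point lies in $\Omega(\phi)$. Letting $m\to\infty$, we shadow $\xi$ by a point of $\Omega(\phi)\subset\CR(\phi)$. Applied to true orbits, this also gives $\CR(\phi)\subset\Omega(\phi)$.
\end{proof}

Below we glue regions along boundaries transverse to their vector fields. We always use the collars given by the flows, so the glued vector field is smooth. A homoclinic orbit is chain recurrent, so a singularity that has one is attached to $\CR(\phi)$.

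\begin{proof}[Proof of Theorem \ref{thm.main}]
We prove (a)$\Rightarrow$(b) in three steps. By Lemma \ref{lem.finite}, it is enough to obtain finite shadowing on $M$ and a hyperbolic singularity of index $k$ with a homoclinic orbit.

\emph{The sphere $S^4$.} On $\C^2\cup\{\infty\}$ consider
\[
\dot\zeta=-\zeta,\qquad \dot w=(\I+f(|w|^2))w,
\]
where $f=1$ near $0$, $f=-1$ near infinity, and $f$ has a single zero, which is simple and located at $1$. This flow is Morse--Smale. It enters the solid torus $N_1=\{|\zeta|^2+(|w|-1)^2\le1/4\}$. All points of $\partial N_1$ come from the source $\infty$, except those on the circle $\{\zeta=0,\ |w|=1/2\}$.

By the light bulb trick \cite{R}, a knot in $S^1\times S^2$ that meets a sphere $\{t\}\times S^2$ once, transversally, is isotopic to $S^1\times\{{\rm pt}\}$. Thus some diffeomorphism $N\to N_1$ sends the curve in {\bf(P2)} to the above circle. Use it to replace $N_1$ by $N$. Lemma \ref{lem.glue} gives finite shadowing on $S^4$. Moreover,
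\begin{equation}\label{eq.basins}
\text{the basin of some source meets the basin of some attractor.}
\end{equation}

\emph{Higher spheres.} Suppose that a field $X$ on $S^m$ has finite shadowing and satisfies \eqref{eq.basins}. Give $S^m\times[-1,1]$ the field $(X,-z\partial_z)$. The $z$-component of an approximating sequence is $z(0)e^{-t}+o(1)$. Also $e^{-\lambda(t)}-e^{-t}=o(1)$ for $t\ge0$ when $\lambda(0)=0$ and $\lambda\in\Rep(o(1))$. So finite shadowing holds on the product.

Cap its two ends with balls carrying linear sources. Lemmas \ref{lem.extend} and \ref{lem.glue} give finite shadowing on $S^{m+1}$. By time reversal, the same is true for $(X,z\partial_z)$ capped with two sinks. Both operations preserve \eqref{eq.basins} and the homoclinic orbit. The first adds a stable direction to $\sigma$, and the second adds an unstable direction. We thus obtain an example on $S^n$ for each $k$ with $2\le k\le n-2$.

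\emph{Arbitrary $M$.} Remove from $S^n$ a small ball, with transverse boundary, around the source in \eqref{eq.basins}. The remainder is a closed ball $Z$, and a nonempty open set $O\subset\partial Z$ lies in the basin of an attractor.

Take a Morse--Smale gradient flow on $M$ and a small ball $Z_1$, with transverse boundary, around one of its sinks. The union of the basins of its sources is open and dense, so it contains a nonempty open set $O_1\subset\partial Z_1$. Using a M\"obius transformation of the ball, choose a diffeomorphism $Z\to Z_1$ that sends $\partial Z\setminus O$ into $O_1$. Replace $Z_1$ by $Z$ and apply Lemma \ref{lem.glue}. This proves (b) and the last assertion of the theorem.

Clearly (b) implies (c). Assume (c), and let $\sigma$ be the singularity. It is neither a sink nor a source. Suppose that $W^u(\sigma)$ is one-dimensional. Fix $\e$ so that every half-orbit in the $4\e$-ball about $\sigma$ converges to $\sigma$, and no other full orbit lies in that ball. Let $d$ correspond to $\e$ in the shadowing property.

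A nonsingular chain recurrent point sufficiently close to $\sigma$ gives a pseudotrajectory loop that leaves the $4\e$-ball. Repeat the loop $m$ times and attach the constant trajectory $\sigma$ at both ends, obtaining a $d$-pseudotrajectory. A shadowing orbit is homoclinic to $\sigma$, and it travels at least $m$ times from the $2\e$-ball to the complement of the $3\e$-ball. There are at most two homoclinic orbits, and each makes finitely many such trips. This is a contradiction for large $m$. Reversing time excludes $k=1$, so (a) holds.
\end{proof}

The rest of the paper proves Theorem \ref{thm.model}. Section \ref{sec.X} constructs $X$ in terms of a small perturbation $\psi$ and verifies {\bf(P1)} and {\bf(P2)}. Section \ref{sec.tan} chooses $\psi$, and Section \ref{sec.proof} proves {\bf(P3)}.

\section{Construction of $X$}\label{sec.X}

We start with a planar vector field $Y$ near a compact disc $R\subset\C$ with corners, having the following properties.
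\begin{itemize}
\item $Y$ points strictly outward along an arc $I\subset\partial R$ and strictly inward along the complementary arc.
\item The closed unit disc lies in $\Int R$, and $Y(w)=(1+\I)w$ near it.
\item The only other zero is a hyperbolic saddle $\sigma'$, near which $Y$ is linear in suitable coordinates.
\item The only full orbits in $R$ are the two zeros and the orbit through $-1$, which runs from $0$ to $\sigma'$.
\end{itemize}
Such a field is obtained from $(s_1^2-1,s_2)$ on $[-2,2]\times[-1,1]$ by rounding the two right corners, turning the source into a focus and changing coordinates.

On the block $B=\{|\zeta|\le1\}\times R\subset\C^2$ put
\[
X(\zeta,w)=\bigl((-1+\I)\zeta,\ Y(w)\bigr).
\]
The origin $\sigma$ is a hyperbolic singularity of index $2$. Orbits leave $B$ through $E=\{|\zeta|\le1\}\times I$, and $X$ points strictly inward on the other faces.

In the bidisc $\Delta=\{|\zeta|\le1,\ |w|\le1\}$ the function
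\[
W=\bar\zeta w=y+\I h
\]
is constant along orbits. The entrance face $\Sigma^-=\Delta\cap\{|\zeta|=1\}$ has coordinates $(x,y,h)$ with $x=\arg\zeta$. The exit face $\Sigma^+=\Delta\cap\{|w|=1\}$ has coordinates $(\theta,y,h)$ with $\theta=\arg w\in(-\pi,\pi]$. An orbit entering at $u=(x,W)$ with $W\ne0$ leaves after time $-\log|W|$, at the angle
\begin{equation}\label{eq.Theta}
\Theta(u)=x+\Phi(W)\pmod{2\pi},\qquad \Phi(W)=\arg W-\log|W|.
\end{equation}

For $|\theta|<\pi$, the $Y$-orbit of $e^{\I\theta}$ reaches $I$ after a time $t(\theta)$. Identify $I$ with a real interval so that, for $|\theta|\le3$, the point reached is $\theta$. Choose a smooth function $\beta:\R\to\C\setminus\{0\}$ equal to $e^{\I\theta+(1+\I)t(\theta)}$ on $[-3,3]$. The coordinates $\theta$ and $W=\beta(\theta)\bar\zeta$ identify $E$ with
\[
\{(\theta,W):\theta\in I,\ |W|\le|\beta(\theta)|\}\subset\R^3.
\]
In these coordinates, the flow map $\Sigma^+\to E$ is the identity for $|\theta|\le3$. Points of $\Sigma^+$ with $3<|\theta|<\pi$, and the unstable separatrices of $\sigma'$, arrive in $\{|\theta|>3\}$.

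We next define a map that returns $E$ to $\Sigma^-$. Fix $\delta\in(0,1/100)$ with $-\log\delta\equiv\pi/2\pmod{2\pi}$, small enough for Lemma \ref{lem.branch} below. Put
\[
a_j=2^{-1/2}e^{\pi/4-\pi j},\qquad h_*=e^{1/2}a_{j_0},
\]
where $j_0\ge2$ is so large that $h_*<\delta/10$. Choose an odd $C^\infty$ function $g:\R\to(-h_*,h_*)$ with $g'>0$ such that:
\begin{itemize}
\item its fixed points are exactly $0$ and $\pm a_j$, $j\ge j_0$;
\item near each $\pm a_j$ it is affine, with slope in $(1/2,2)\setminus\{1\}$;
\item $|\log(g(h)/h)|\le1/10$ for $0<|h|\le h_*$.
\end{itemize}
For example, on $(0,h_*]$ take $g(h)=h-\sum_{j\ge j_0}(-1)^{j-j_0}\e_j(h-a_j)f_j(h)$. Here $(f_j)$ is a partition of unity with $f_j=1$ near $a_j$ and $f_j$ supported in $(a_{j+1},a_{j-1})$, and $\e_j>0$ decreases sufficiently fast. The points $a_j$ are alternately attracting and repelling.

Let $\kappa:\R\to(-1.1,1.1)$ be an odd increasing diffeomorphism, equal to the identity near $[-1,1]$, with $\kappa(2)=1.05$. Set
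\[
G_0(\theta,y,h)=\bigl(-3\delta\kappa(y/3\delta),\ \delta\kappa(\theta/\delta),\ g(h)\bigr).
\]

For each of the intervals $K=\pm[e^{1/4}a_{j+1},e^{-1/4}a_j]$, $j\ge j_0$, put
\[
D_K=[-4\delta,4\delta]^2\times K,\qquad \eta_K=\tfrac12\min\{|g(h)-h|:g(h)\in K\}>0.
\]
Let $\mathcal D_K$ consist of the smooth maps $\psi_K:\R^3\to\R^3$ that equal the identity outside $D_K$ and satisfy
\[
\|\psi_K-\id\|_{C^0}<\min\{\eta_K,\delta/100\},\qquad \|\psi_K-\id\|_{C^j}<2^{-j}.
\]
They are diffeomorphisms preserving $D_K$, and $\mathcal D_K$ is a Baire space in the $C^\infty$ topology. Any choice of the $\psi_K$ defines a $C^\infty$ diffeomorphism $\psi=\id+\sum_K(\psi_K-\id)$, which fixes the plane $h=0$ pointwise. The map $\psi\circ G_0$ is an orientation-preserving embedding of $\R^3$ into
\[
\{|x|<4\delta,\ |W|<2\delta,\ |h|<h_*\}\subset\Sigma^-.
\]

If $\pm\theta\ge\delta$, the image point has $\pm y\in[0.99\delta,1.11\delta]$ and $|h|<\delta/10$. By the choice of $\delta$, it satisfies
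\begin{equation}\label{eq.caps}
|\Phi(W)\mp\pi/2|<1/4\pmod{2\pi}.
\end{equation}
Its orbit therefore reaches $E$ in the interior of the convex set
\[
U^\pm=\{1\le\pm\theta\le2,\ |W|\le1/2\}.
\]
Let $\chi$ be a diffeomorphism of $\R^3$, supported in $\{1/2<|\theta|<3,\ |W|<1\}$, whose restriction to each $U^\pm$ is a homothety of very small positive ratio about its center. Define
\[
G=\psi\circ G_0\circ\chi.
\]
On a neighborhood of $\{|\theta|\le\delta,\ |W|\le2\delta\}$ we have
\begin{equation}\label{eq.G}
G(\theta,y,h)=\psi(-y,\theta,g(h)).
\end{equation}

Finally, let $I_t$ be the closed $t$-neighborhood of $I$, and let
\[
E_t=\{\theta\in I_t,\ |W|\le(1+t)|\beta(\theta)|\}.
\]
Give the handle $H=\{(u,t):0\le t\le1,\ u\in E_t\}$ the field $X=\partial_t$. Attach it to $B$ by identifying $(u,0)$ with $u\in E$, and $(u,1)$ with $G(u)\in\Sigma^-$. The field points strictly inward on all faces of $N_0=B\cup H$, and we extend it slightly beyond $N_0$.

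Both $G$ and the passage \eqref{eq.Theta} preserve orientation, so $N_0$ is a $4$-ball with an orientable $1$-handle. Rounding the corners, by pushing the boundary slightly along the flow, gives a region $N\subset N_0$ diffeomorphic to $S^1\times D^3$ with $X$ strictly inward on $\partial N$.

Since $G(0,0,0)=(0,0,0)$, an orbit of $W^u(\sigma)$ returns to $\{w=0\}\subset W^s(\sigma)$. This proves {\bf(P1)}.

The return map of $E$ sends $\{\pm\theta\ge\delta\}$ into $\Int U^\pm$. It is a contraction on $U^\pm$ if the ratio of $\chi$ is small enough. Hence there are hyperbolic attracting closed orbits $\gamma^\pm$ such that
\begin{equation}\label{eq.sinks}
\text{every point of $H$ with $\pm\theta\ge\delta$ lies in the basin of $\gamma^\pm$.}
\end{equation}

To prove {\bf(P2)}, let $(x_0,W_0)$ be the image under $G$ of the center of $U^+$. Then $\operatorname{Re}W_0>1.04\delta$. Let $p$ be the last point of the segment $[x_0,4\delta]\times\{W_0\}$ that lies in $G(E_1)$. Then $G^{-1}(p)$ lies in $\partial E_1\cap\{\theta>\delta\}$.

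Starting at $p$, follow the segment to $x=4\delta$. Next keep $\zeta=e^{4\I\delta}$ fixed and move $w$ along its $Y$-orbit until it reaches $I$. By \eqref{eq.caps}, the orbits of all points on this path reach $E$ with $1<\theta<2$. Return to $p$ along the side of $H$, inside $\{\theta>\delta\}$ and with $t$ increasing. The resulting loop in $\partial N_0$ lies in the basin of $\gamma^+$ and crosses $\partial E_{1/2}\times\{1/2\}$ once. Pushing it to $\partial N$ and smoothing it proves {\bf(P2)}.

\section{A return map without tangencies}\label{sec.tan}

Let $Q=\{u\in\Sigma^-:|W|\le2\delta,\ h\ne0\}$, and put
\[
Q^0=Q\cap\{|\Theta|\le\delta\},\qquad Q^\pi=Q\cap\{\Theta=\pi\}.
\]
Near $Q^0$, the return map of $\Sigma^-$ is the embedding
\[
F=\psi\circ F_0,\qquad F_0(x,y,h)=\bigl(-y,\ x+\Phi(y+\I h),\ g(h)\bigr).
\]
The orbits of points of $Q^\pi$ converge to the saddle $(0,\sigma')$.

The map $F$ preserves each fixed level of $g$, and moves $h$ in the same direction as $g$ does. A step that lands in $D_K$ changes $h$ by more than $\eta_K$. Thus, between consecutive fixed levels, $h$ tends to the attracting level along infinite forward orbits and to the repelling level along infinite backward orbits.

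A \emph{tangency} consists of points $(u_i)_{i\le m}$, where $m\in\Z\cup\{\infty\}$, and a bounded sequence of nonzero covectors $\alpha_i$ at $u_i$, such that
\begin{equation}\label{eq.tan}
u_i\in Q^0,\qquad u_{i+1}=F(u_i),\qquad \alpha_i=\alpha_{i+1}\circ DF(u_i)\qquad(i<m).
\end{equation}
If $m<\infty$, we also require $u_m\in Q^\pi$ and $\alpha_m\in\R\,d\Theta(u_m)$. The aim of this section is the following.

\begin{pro}\label{pro.notan}
The maps $\psi_K$ can be chosen so that $F$ has no tangency.
\end{pro}

A \emph{band} is one of the intervals $J=\pm[e^{-1/2}a_j,e^{1/2}a_j]$, $j\ge j_0$. The numbers $a_j$ were chosen so that, in a band, the critical values of $\Phi(\cdot+\I h)$ stay away from $\pi\Z$.

\begin{lem}\label{lem.branch}
If $\delta$ is smaller than an absolute constant, the following holds for every band $J$. There are finitely many smooth functions $\Psi_b:[-\frac12,\frac12]\times J\to\R$ and numbers $\mu_b>0$ with
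\[
|\partial_1\Psi_b|\le\mu_b,\qquad \sum_b(4\mu_b)^{1/3}\le\tfrac12,
\]
such that, whenever $h\in J$, $|W|\le2\delta$ and $\Phi(W)\equiv t\pmod\pi$ with $|t|\le\frac12$, the solution $y$ lies on a branch $y=\Psi_b(t,h)$ of this congruence. At such points $|\partial_y\Phi|\ge4$.
\end{lem}

\begin{proof}
Since $\Phi(-W)=\Phi(W)+\pi$, we may assume $h>0$ and take $\arg W\in(0,\pi)$. We have
\[
\partial_y\Phi=-(y+h)/|W|^2.
\]
So $\Phi$ is monotone on each side of $y=-h$, and it tends to $-\infty$ as $|y|\to\infty$. Its maximum $3\pi/4-\log(\sqrt2h)$ is within $1/2$ of $\pi/2+\pi j$.

If $|y+h|\le|W|/10$, then $|\arg W-3\pi/4|<0.1$ and $|\log(|W|/(\sqrt2h))|<0.1$. In that case $\dist(\Phi,\pi\Z)>\pi/2-0.7>1/2$. Consequently
\[
|\partial_y\Phi|\ge1/(10|W|)\quad\text{whenever}\quad\dist(\Phi,\pi\Z)\le1/2,
\]
which gives the last assertion.

For each integer $l\le j$, the equation $\Phi=\pi l+t$ therefore has exactly two smooth solutions $y=\Psi_b(t,h)$. On them $|W|=e^{\arg W-\Phi}$ lies between $e^{-\pi l-1/2}$ and $e^{4-\pi l}$. We may take $\mu_b=10e^{4-\pi l}$. Only the integers $l$ with $e^{-\pi l}\le2e^{1/2}\delta$ are needed. The sum in the statement is thus $O(\delta^{1/3})$, with an absolute constant.
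\end{proof}

\begin{lem}\label{lem.band}
Every tangency has a point in $\Int D_K$ for some $K$.
\end{lem}

\begin{proof}
Suppose not. Then $F=F_0$ and $DF=DF_0$ along the orbit. All its points satisfy $|x|,|y|<4\delta$ and $|h|<h_*$. The $g$-orbit $(h_i)$ avoids the interiors of the intervals $K$ and cannot jump over one, so it stays in a single band. Lemma \ref{lem.branch} gives $|\partial_y\Phi(u_i)|\ge4$ for all $i\le m$.

Write $\alpha_i=A_i\,dx+B_i\,dy+C_i\,dh$. From \eqref{eq.tan} we obtain $B_i=A_{i-1}$ and
\[
\partial_y\Phi(u_i)A_i=A_{i-1}+A_{i+1}.
\]
If $m<\infty$, this also holds for $i=m$, with $A_{m+1}=0$. Boundedness forces $A_i=B_i=0$ for all $i$.

If $m<\infty$, it follows that $\alpha_m=0$, because $\partial_x\Theta=1$. If $m=\infty$, the full $g$-orbit $(h_i)$ lies in one band, so it is a fixed point. Then $C_i=g'(h_0)C_{i+1}$ with $g'(h_0)\ne1$, and boundedness gives $C_i=0$. Both cases are contradictions.
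\end{proof}

Fix $K$ and $\psi_K\in\mathcal D_K$, and let $S\supset K$ be the open interval between two consecutive fixed points of $g$. Consider pairs $(u_0,[\alpha_0])$, formed by a point with $h\in S$ and $|x|\le4\delta$ and a line of covectors at that point. They belong to the five-dimensional manifold $\mathcal P=\R^3\times\R P^2$.

Let $\mathcal S$ be the set of pairs that admit a continuation to the indices $0\le i\le m$ as in the definition of a tangency. Let $\mathcal U$ be the set of pairs that admit a continuation to all $i\le0$, with bounded covectors, satisfying \eqref{eq.tan} for $i<0$.

\begin{lem}\label{lem.dim}
Each of $\mathcal S$ and $\mathcal U$ is a countable union of sets of upper box dimension at most $7/3$.
\end{lem}

\begin{proof}
The pairs in $\mathcal S$ with $m<\infty$ lie in backward images of the surface $\{(u,[d\Theta]):\Theta(u)=\pi\}$. Every other pair has a forward image close to the attracting end $a$ of $S$. So it suffices to treat infinite forward orbits that start in a small interval about $a$. There $F=F_0$ and $g(h)-a=\rho(h-a)$ with $1/2<\rho<1$. Constants below may depend on $K$.

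Put $y_{-1}=-x_0$. The orbit satisfies
\[
y_i=\Psi_{b_i}(y_{i-1}+y_{i+1},h_i),\qquad i\ge0,
\]
for some sequence of branches $b_i$. Its tangent orbits have the form $(-v_{i-1},v_i,\rho^i\omega)$, where
\begin{equation}\label{eq.var}
v_i=p_i(v_{i-1}+v_{i+1})+q_i\rho^i\omega,\qquad p_i=\partial_1\Psi_{b_i},\quad q_i=\partial_2\Psi_{b_i}.
\end{equation}
Since $|p_i|(\rho+\rho^{-1})\le5/8$, the contraction principle gives, for each $(v_{-1},\omega)$, a unique solution with $\sup\rho^{-i}|v_i|<\infty$. This supremum is at most $C(|v_{-1}|+|\omega|)$. The pairing of such a solution with the bounded sequence $(\alpha_i)$ is constant, hence zero. Thus $\ker\alpha_0$ is the plane formed by the initial vectors of these solutions.

Let $0<r<1$. Take two such orbits whose values of $(x_0,h_0)$ differ by at most $r$. Suppose that they share the branches $b_0,\dots,b_{s-1}$, and that $\prod_{l<s}4\mu_{b_l}\le r$. Put
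\[
M_{-1}=r,\qquad M_i=r+\prod_{l=i}^{s-1}4\mu_{b_l}\quad(0\le i\le s).
\]
Then $M_0\le2r$ and $M_s\ge1$. For $0\le i<s$ we have $M_{i+1}\le CM_i$ and
\[
\mu_{b_i}(M_{i-1}+M_{i+1})\le M_i/2.
\]
Considering the maximum of $z_i/M_i$ proves the following. If nonnegative numbers $z_i$ satisfy $z_{-1}\le CM_{-1}$, $z_s\le CM_s$ and
\begin{equation}\label{eq.max}
z_i\le\mu_{b_i}(z_{i-1}+z_{i+1})+CM_i\qquad(0\le i<s),
\end{equation}
then $z_i\le2CM_i$ for all $i$.

Apply this first to the differences of the $y_i$. They are $O(M_i)$, so the differences of the $p_i$ and of the $q_i$ are $O(M_{i+1})=O(M_i)$. Next take the solutions of \eqref{eq.var} along the two orbits, with the same data $(v_{-1},\omega)=(1,0)$ or $(0,1)$. Their differences again satisfy \eqref{eq.max}, so their values $v_0$ differ by $O(r)$. Hence the two pairs $(u_0,[\alpha_0])$ are $O(r)$-close.

Stop each branch sequence at the first $s$ for which $\prod_{l<s}4\mu_{b_l}\le r$. None of the resulting words is an initial segment of another. By Lemma \ref{lem.branch}, the sum of $(\prod4\mu_{b_l})^{1/3}$ over these words is therefore at most $1$. Each product is at least $r\min_b4\mu_b$, so there are $O(r^{-1/3})$ words. Dividing the range of $(x_0,h_0)$ into $O(r^{-2})$ squares, we cover the set by $O(r^{-7/3})$ balls of radius $O(r)$.

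The recurrence for $y_i$ is symmetric under reversal of the indices. The same proof applies to $\mathcal U$, near the repelling end of $S$, with $g^{-1}$ in place of $g$ and $(y_0,h_0)$ in place of $(x_0,h_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.notan}]
Fix $K$. Only $\psi_K$ affects the orbits with $h\in S$. Cover $\Int D_K$ by countably many closed balls $\Gamma$, each having an open neighborhood $V\subset\Int D_K$ of diameter less than $\eta_K$. For any $\psi_K\in\mathcal D_K$, an orbit visits $V$ at most once.

For an integer $L\ge1$, let $\mathcal D(\Gamma,L)$ be the set of $\psi_K$ that admit a tangency with $u_0\in\Gamma$, $|\alpha_0|=1$ and $\sup|\alpha_i|\le L$. A diagonal argument shows that it is closed in $\mathcal D_K$. We show that it has empty interior.

Take $\psi_K\in\mathcal D_K$, with its sets $\mathcal U$ and $\mathcal S$. The twelve-dimensional affine group ${\rm Aff}$ of $\R^3$ acts transitively on $\mathcal P$. Hence
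\[
{\rm Aff}\times\mathcal P\to\mathcal P\times\mathcal P,\qquad (A,z)\mapsto(z,A_*z),
\]
is a submersion, with seven-dimensional fibers. By Lemma \ref{lem.dim}, the preimage of $\mathcal U\times\mathcal S$ has Hausdorff dimension at most $14/3+7<12$. Therefore $A_*\mathcal U\cap\mathcal S=\emptyset$ for almost every $A$.

Choose such an $A$ close to the identity. With a fixed cutoff function, construct a diffeomorphism $\tilde A$, supported in $V$, that equals $A$ near $\Gamma$. Then $\tilde A\circ\psi_K$ belongs to $\mathcal D_K$ and is as close to $\psi_K$ as we wish. Suppose that $\tilde A\circ F$ has a tangency with $u_0\in\Gamma$. No other $u_i$ lies in $V$, so only the step from $u_{-1}$ to $u_0$ is affected by $\tilde A$. This gives $(u_0,[\alpha_0])\in A_*\mathcal U\cap\mathcal S$, a contradiction.

By Baire's theorem, we can choose $\psi_K$ outside all the sets $\mathcal D(\Gamma,L)$. Do this for every $K$ and apply Lemma \ref{lem.band}.
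\end{proof}

From now on $\psi$ is fixed as in Proposition \ref{pro.notan}.

\begin{pro}\label{pro.discrete}
Let $\eta>0$. For each $\nu$, let $u_0,\dots,u_m$ be points of $Q\cap\{|h|\ge\eta\}$, where $m$ may depend on $\nu$. Suppose that
\[
\dist(u_i,Q^0)=o(1),\qquad u_{i+1}=F(u_i)+o(1)\qquad(i<m).
\]
Then there are $F$-orbits $u_0^*,\dots,u_m^*$ with $u_i^*=u_i+o(1)$. If, in addition, $\Theta(u_m)\to\pi$ and angles $\theta^*\to\pi$ are given, we can require $\Theta(u_m^*)=\theta^*$.
\end{pro}

\begin{proof}
We prove the second assertion. For the first, omit the last component of the operator below.

Consider the linear map
\[
\mathcal L(v_0,\dots,v_m)=\bigl((v_{i+1}-DF(u_i)v_i)_{0\le i<m},\ d\Theta(u_m)v_m\bigr).
\]
Its adjoint acts on $\alpha=(\alpha_1,\dots,\alpha_m,\alpha_{m+1})$, where $\alpha_{m+1}$ is a scalar. With $\alpha_0=0$, the components of $\mathcal L^*\alpha$ are
\[
\alpha_i-\alpha_{i+1}\circ DF(u_i)\quad(0\le i<m),\qquad \alpha_m+\alpha_{m+1}\,d\Theta(u_m).
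\]

We claim that $\|\alpha\|_\infty\le C\|\mathcal L^*\alpha\|_\infty$ for all large $\nu$, with $C$ independent of $\nu$. Otherwise, along a subsequence, there are $\alpha$ with $\|\alpha\|_\infty=1$ and $\|\mathcal L^*\alpha\|_\infty\to0$. Since $\partial_x\Theta=1$, the quantity $\max_{i\le m}|\alpha_i|$ is bounded away from zero. Move an index at which it is attained to the origin, and pass to a limit. We obtain a nonzero bounded solution of \eqref{eq.tan} on an interval of $\Z$.

This interval has no left endpoint, because the covector would vanish there and $DF$ is invertible. At a right endpoint, the point lies in $Q^\pi$ and the covector is a multiple of $d\Theta$. (For the first assertion the covector would vanish there, so there is no right endpoint.) Thus we have found a tangency. This contradiction proves the claim.

Conjugating $\mathcal L^*$ by the weights $e^{-s|i-l|}$ changes it by $O(s)$ in norm, uniformly in $l$ and $\nu$. For a small fixed $s>0$, the claim therefore gives
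\[
|\alpha_l|\le2C\sum_i e^{-s|i-l|}\,|(\mathcal L^*\alpha)_i|.
\]
Summing over $l$ gives $\|\alpha\|_1\le C'\|\mathcal L^*\alpha\|_1$. By duality, every equation $\mathcal Lv=z$ has a solution with $\|v\|_\infty\le C'\|z\|_\infty$.

Now consider the nonlinear map
\[
\mathcal N(v)=\bigl((u_{i+1}+v_{i+1}-F(u_i+v_i))_{i<m},\ \Theta(u_m+v_m)-\theta^*\bigr).
\]
We have $\|\mathcal N(0)\|_\infty=o(1)$. On a ball of fixed small radius, $\mathcal N-\mathcal L$ has Lipschitz constant at most $1/(2C')$. Starting at $v=0$, repeatedly add a solution $v'$ of $\mathcal Lv'=-\mathcal N(v)$ satisfying the above bound. Each step at least halves $\|\mathcal N(v)\|_\infty$. The iteration converges to a zero of $\mathcal N$ of norm $o(1)$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm.model}}\label{sec.proof}

It remains to prove {\bf(P3)}, and we prove finite shadowing on $N_0$. A $d$-curve with small $d$ crosses $\Sigma^-$, $\Sigma^+$ and $E$ only in the direction of the flow. It is therefore made of pieces in $\Delta$, pieces in $B\cap\{|w|\ge1\}$, and pieces in $H$. We call a piece of the second kind an \emph{outer piece}.

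A \emph{passage} is a piece in $\Delta$ running from $\Sigma^-$ to $\Sigma^+$. Its data are the entrance angle $x$, the exit angle $\theta$ and the duration $\tau$. Integrating $\zeta$ forward and $w$ backward gives, uniformly for $0\le t\le\tau$,
\begin{equation}\label{eq.pass}
\zeta(t)=e^{(-1+\I)t+\I x}+O(d),\qquad w(t)=e^{(1+\I)(t-\tau)+\I\theta}+O(d).
\end{equation}
In particular, throughout the passage,
\begin{equation}\label{eq.W}
W=e^{-\tau+\I(\theta-x-\tau)}+O(d).
\end{equation}

\begin{lem}\label{lem.pass}
Consider passages of an approximating sequence with data $(x,\theta,\tau)$, where $\tau\ge1$. Consider also passages of true orbits with data $(x^*,\theta^*,\tau^*)$. Suppose that
\[
x^*=x+o(1),\quad \theta^*=\theta+o(1),\quad |\tau^*-\tau|\le2,\quad e^{-\tau}|\tau^*-\tau|=o(1).
\]
Then the true passages trace the approximate ones, by reparametrizations that match the endpoints.
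\end{lem}

\begin{proof}
By considering large and bounded $\tau$ separately, we see that $|\tau^*-\tau|/\tau$ and $e^{-\tau/3}|\tau^*-\tau|$ are $o(1)$. Map $[0,\tau]$ onto $[0,\tau^*]$ with slope $1$ on the outer thirds and constant slope on the middle third. That slope is $1+o(1)$. By \eqref{eq.pass}, the distance between corresponding points is $O(e^{-\tau/3}|\tau^*-\tau|)+o(1)$.
\end{proof}

\begin{lem}\label{lem.outer}
Let $(\zeta(t),w(t))$, $0\le t\le\ell$, be an approximating sequence of outer pieces. There are $Y$-orbits $w^*$ with $w^*(t)=w(t)+o(1)$. Any orbits starting at $(\zeta(0)+o(1),w^*(0))$ trace these pieces.
\end{lem}

\begin{proof}
The only full $Y$-orbit in $R\cap\{|w|\ge1\}$ is $\sigma'$. By compactness there is $T$ such that, for large $\nu$, the point $w(t)$ lies in a fixed linearizing neighborhood of $\sigma'$ whenever $T\le t\le\ell-T$. On this interval, integrate the stable coordinate forward and the unstable coordinate backward, as in \eqref{eq.pass}. Extend the resulting orbit over the two remaining bounded intervals. The second assertion follows because $\zeta$ is uniformly contracted.
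\end{proof}

Let $c$ be an approximating sequence in $N_0$.

\medskip
\noindent\emph{Step 1: the two ends.}
If an endpoint of $c$ lies in $\Delta$, prolong $c$ so that the corresponding piece is a complete passage. Where necessary, the permitted error is used to leave $\{\zeta=0\}$ or $\{w=0\}$. By Lemma \ref{lem.extend}, we may discard initial pieces of bounded duration.

Suppose that $c$ begins with an outer piece whose duration tends to infinity. If it ends on $E$, its $w$-component there approaches an unstable separatrix of $\sigma'$, so $|\theta|>3$ at its endpoint. Lemmas \ref{lem.outer} and \ref{lem.extend}, together with \eqref{eq.sinks}, then trace all of $c$.

We may therefore assume that $c$ begins with a passage. If $|W|>2\delta$ at its entrance, its duration is bounded by \eqref{eq.W}; we discard it and repeat the preceding argument. Every later passage begins in the image of $G$. So we may assume that $|W|\le2\delta$ at the entrance of every passage.

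Number the passages $0,1,\dots$, with entrance points $u_i=(x_i,y_i,h_i)$ and data $(x_i,\theta_i,\tau_i)$. Let $m$ be the first index with $|\theta_m|>\delta$, or the last index if there is none. By \eqref{eq.G} and \eqref{eq.W},
\begin{equation}\label{eq.rec}
u_{i+1}=\psi(-y_i,\theta_i,g(h_i))+o(1)\qquad(i<m).
\end{equation}

Call the part of $c$ after passage $m$ its tail. Passing to a subsequence, we are in one of three cases.
\begin{enumerate}
\item $|\theta_m|\le\delta$. The tail has bounded duration.
\item $\theta_m$ converges to an angle in $[\delta,\pi)\cup(-\pi,-\delta]$. The starting point of the tail converges to a point in the basin of $\gamma^+$ or $\gamma^-$.
\item $\theta_m\to\pi$ modulo $2\pi$. Apply Lemma \ref{lem.outer} to the first piece of the tail. After a time shift of size $o(1)$, we have $w^*(0)=e^{\I\theta^*}$ with $\theta^*=\theta_m+o(1)$. If this piece ends on $E$, then $|\theta|\ge3$ at its endpoint.
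\end{enumerate}
In cases (1) and (2) put $\theta^*=\theta_m$. By Lemmas \ref{lem.extend} and \ref{lem.outer}, the tail is traced by any orbits that start on $\Sigma^+$ within $o(1)$ of it, provided that in case (3) their angle is exactly $\theta^*$.

The pieces between the passages $0,\dots,m$ have durations $t(\theta_i)+1+o(1)$. They are traced by any orbits that start within $o(1)$ of them, with linear reparametrizations matching the endpoints. It now suffices to find true orbits making $m+1$ successive passages that satisfy Lemma \ref{lem.pass} uniformly in $i$, with last exit angle $\theta^*$ in case (3).

\medskip
\noindent\emph{Step 2: the barriers.}
We claim that
\begin{equation}\label{eq.dich}
\min_{i\le m}|h_i|\to0\quad\Longrightarrow\quad\max_{i\le m}|h_i|\to0.
\end{equation}
There are arbitrarily small $a',a''>0$ such that $g(a')<a'$ and $g(a'')>a''$, and such that $g(a')$ and $g(a'')$ lie in no interval $K$. Indeed, take $a'$ just above an attracting $a_j$ and $a''$ just above a repelling one.

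The map in \eqref{eq.rec} sends $\{|h|\le a'\}$ into $\{|h|\le g(a')\}$. It sends $\{|h|\ge a''\}$ into $\{|h|\ge g(a'')\}$. So, for large $\nu$, each of the inequalities $|h_i|\le a'$ and $|h_i|\ge a''$ persists once it holds. If $|h_i|<\min\{a',a''\}$ for one $i$, then all earlier values satisfy $|h|<a''$ and all later ones satisfy $|h|\le a'$. This proves \eqref{eq.dich}.

Passing to a subsequence, either all $|h_i|$ are bounded below by some $\eta>0$, or all $h_i$ are $o(1)$.

\medskip
\noindent\emph{Step 3: curves away from the level $h=0$.}
Suppose that $|h_i|\ge\eta$. By \eqref{eq.W},
\[
\tau_i=-\log|y_i+\I h_i|+o(1),\qquad \theta_i=\Theta(u_i)+o(1).
\]
Together with \eqref{eq.rec}, this shows that the points $u_i$ satisfy the assumptions of Proposition \ref{pro.discrete}. That proposition gives true orbits with entrance points $u_i+o(1)$, and with last exit angle $\theta^*$ in case (3). The functions $\Theta$ and $\log|W|$ are uniformly continuous near $Q\cap\{|h|\ge\eta\}$. Hence all passage data agree up to $o(1)$, and Lemma \ref{lem.pass} applies.

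\medskip
\noindent\emph{Step 4: curves near the level $h=0$.}
Suppose that $h_i=o(1)$. We shall find the tracing orbits in the level $h=0$. Choose real representatives of the angles, taking $\theta^*$ close to $\theta_m$, and put $y_{-1}=-x_0$ and $y_{m+1}=\theta^*$. Since $\psi$ fixes this level, \eqref{eq.rec} gives
\[
x_i=-y_{i-1}+o(1),\qquad \theta_i=y_{i+1}+o(1)\qquad(0\le i\le m).
\]

Choose integers $l_i$ so that $\hat\tau_i=\theta_i-x_i+\pi l_i$ satisfies $|\hat\tau_i-\tau_i|\le\pi/2$. Equation \eqref{eq.W} becomes
\[
y_i+\I h_i=(-1)^{l_i}e^{-\tau_i}e^{\I(\hat\tau_i-\tau_i)}+o(1).
\]
Taking imaginary parts gives
\begin{equation}\label{eq.time}
e^{-\tau_i}|\hat\tau_i-\tau_i|=o(1).
\end{equation}
Taking real parts then gives
\[
y_i=(-1)^{l_i}\exp(-\pi l_i-y_{i-1}-y_{i+1})+o(1).
\]

Keep $z_{-1}=y_{-1}$ and $z_{m+1}=y_{m+1}$ fixed, and consider the map
\[
(z_i)_{0\le i\le m}\longmapsto\bigl((-1)^{l_i}\exp(-\pi l_i-z_{i-1}-z_{i+1})\bigr)_{0\le i\le m}.
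\]
It moves $(y_i)$ by $o(1)$ in the supremum norm. On the ball of radius $\delta$ about $(y_i)$, its components have modulus at most $(2\delta+o(1))e^{2\delta}\le3\delta$. Its Lipschitz constant there is thus at most $6\delta<1/2$. So it has a fixed point with $z_i=y_i+o(1)$.

By \eqref{eq.Theta}, the orbit entering at $(-z_{i-1},z_i,0)$ makes a passage of duration
\[
\tau_i^*=\pi l_i+z_{i-1}+z_{i+1}=\hat\tau_i+o(1).
\]
Its exit angle is $-z_{i-1}+\pi l_i+\tau_i^*\equiv z_{i+1}\pmod{2\pi}$. For $i<m$, equation \eqref{eq.G} shows that it next enters at $(-z_i,z_{i+1},0)$. These passages therefore belong to a single orbit, whose last exit angle is $\theta^*$. By \eqref{eq.time}, they satisfy the assumptions of Lemma \ref{lem.pass}.

\medskip
In every case, a subsequence of $c$ is traced. This proves {\bf(P3)} and completes the proofs of Theorems \ref{thm.model} and \ref{thm.main}. \qed

\begin{thebibliography}{99}

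\bibitem{ALRS}
A. Arbieto, A. M. L\'opez, E. Rego and Y. S\'anchez, \emph{On the shadowableness of flows with hyperbolic singularities}, Math. Ann. \textbf{390} (2024), 417--437.

\bibitem{D}
R. L. Devaney, \emph{Homoclinic orbits in Hamiltonian systems}, J. Differential Equations \textbf{21} (1976), 431--438.

\bibitem{JOR}
S. Jain, P. Oprocha and E. Rego, \emph{Shadowing in the presence of singularities: oriented versus standard shadowing, entropy and the structure of recurrent sets}, arXiv:2608.12165.

\bibitem{K1}
M. Komuro, \emph{One-parameter flows with the pseudo orbit tracing property}, Monatsh. Math. \textbf{98} (1984), 219--253.

\bibitem{K2}
M. Komuro, \emph{Lorenz attractors do not have the pseudo-orbit tracing property}, J. Math. Soc. Japan \textbf{37} (1985), 489--514.

\bibitem{KP}
A. Koropecki and E. R. Pujals, \emph{Some consequences of the shadowing property in low dimensions}, Ergodic Theory Dynam. Systems \textbf{34} (2014); arXiv:1109.5074.

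\bibitem{Ma}
R. Ma\~n\'e, \emph{Characterizations of AS diffeomorphisms}, Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977, 389--394.

\bibitem{Mu}
S. Murakami, \emph{A shadowable chain recurrent set with an attached hyperbolic singularity}, arXiv:2501.04294.

\bibitem{PT}
J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.

\bibitem{PPT}
K. J. Palmer, S. Yu. Pilyugin and S. B. Tikhomirov, \emph{Lipschitz shadowing and structural stability of flows}, J. Differential Equations \textbf{252} (2012), 1723--1747.

\bibitem{P}
S. Yu. Pilyugin, \emph{Shadowing in structurally stable flows}, J. Differential Equations \textbf{140} (1997), 238--265.

\bibitem{R}
D. Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem{WW}
X. Wen and L. Wen, \emph{No-shadowing for singular hyperbolic sets with a singularity}, Discrete Contin. Dyn. Syst. \textbf{40} (2020), 6043--6059.

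\end{thebibliography}

\end{document}
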